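\documentclass[11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}
\hypersetup{colorlinks,citecolor=blue,linktocpage}

\newcommand\bC{{\mathbb C}}
\newcommand\bH{{\mathbb H}}
\newcommand\bN{{\mathbb N}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cH{{\mathcal H}}
\newcommand\cO{{\mathcal O}}
\newcommand\fm{{\mathfrak m}}
\newcommand\hX{{\widehat X}}
\newcommand\wC{{\widetilde C}}
\newcommand\wOm{{\widetilde\Omega}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fr}{Fr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
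\newtheorem{remark}[theorem]{Remark}

\title[A \v Cech proof of unobstructedness]
{A \v Cech proof of unobstructedness for $K$-trivial polync varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the log smooth deformations of a proper,
$d$-semistable, $K$-trivial polync variety are unobstructed. Engel deduced
this from the logarithmic Bogomolov--Tian--Todorov theorem, whose proof
uses Thom--Whitney resolutions, curved Batalin--Vilkovisky algebras and a
Maurer--Cartan equation. We replace these by one explicit \v Cech complex
and a comparison of eigenvalues. The inputs are Kato's basic results on log
smooth morphisms and Hodge--de Rham degeneration for the central fiber.
The argument also reproves the logarithmic Bogomolov--Tian--Todorov theorem
itself.
\end{abstract}

\maketitle
\tableofcontents

\section{Log forms on polync varieties}\label{forms}

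\begin{definition}\label{sstype}
Fix a finite set $S$ of colors. Let $B_0$ be the log point defined by
$\bN^S\to\bC$, $e_s\mapsto 0$. A log space $X_0$ over $B_0$ is
{\it of semistable type} if it is covered by \'etale opens, called
{\it charts}, which have a strict \'etale $B_0$-morphism to a model
\begin{align}\label{model}
\prod_{s\in S}\{x_{s,1}\cdots x_{s,m_s}=0\}\times\bC^m,\qquad m_s\geq 1.
\end{align}
The log structure of the model is defined by the monoid
$\bigoplus_s\bN^{m_s}$ and the map $e_{s,j}\mapsto x_{s,j}$. Its morphism
to $B_0$ is $e_s\mapsto\sum_j e_{s,j}$.
\end{definition}

These are the $S$-colored polync varieties with a log structure of
semistable type from \cite[Def.~2.1]{engel}. A color which is absent from a
chart has $m_s=1$. We will reprove \cite[Thm.~2.5]{engel} as Theorem
\ref{main}. The role of $d$-semistability there is to provide the log
structure, and we make no other use of it.

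Throughout, $X_0$ is proper and of semistable type. The statement in
\cite{engel} asks that the components of $X_0$ be algebraic, so we allow
$X_0$ to be any proper algebraic space over $\bC$; compare
\cite[Thm.~7.3]{artin}. Connected components deform independently, so we
assume that $X_0$ has pure dimension $r$.

\begin{notation}
Sheaves live on the \'etale site of $X_0$, which nilpotent thickenings do
not change. All differential forms are logarithmic. We write
$\Omega^\bullet$ for the de Rham complex of $X_0/B_0$ and $\Theta$ for the
dual of $\Omega^1$. On a chart, $\Omega^1$ is generated by the forms
$\dlog x_{s,j}\coloneqq\dlog e_{s,j}$ and $dy_l$, where $y_1,\dots,y_m$ are
the coordinates of $\bC^m$. The relations are $\sum_j\dlog x_{s,j}=0$ for
$s\in S$.
\end{notation}

\begin{lemma}\label{basic}
The morphism $X_0\to B_0$ is log smooth and integral, and $\Omega^r$ is
isomorphic to the dualizing sheaf $\omega_{X_0}$.
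\end{lemma}

\begin{proof}
The model (\ref{model}) is the zero fiber of the monomial map
$u_s=\prod_jx_{s,j}$. This map is flat (already over $\bZ$), and
$\bZ^S\to\bigoplus_s\bZ^{m_s}$ is split injective. The first claim follows
from \cite[3.5, 4.1]{kato}.

The space $X_0$ is a reduced local complete intersection. So $\Omega^r$ and
$\omega_{X_0}$ are line bundles, and both are subsheaves of the sheaf of
rational $r$-forms on $X_0$. On a chart, $\omega_{X_0}$ is generated by the
Poincar\'e residue of
$\bigwedge dx_{s,j}\wedge\bigwedge dy_l/\prod_su_s$. Up to sign, this
residue is $\bigwedge_{s,\,j\geq2}\dlog x_{s,j}\wedge\bigwedge dy_l$, which
generates $\Omega^r$.
\end{proof}

\begin{definition}
Let $A$ be an Artinian local $\bC[[u_s]]_{s\in S}$-algebra with residue
field $\bC$. Let $B_A$ be $\Spec A$ with the log structure
$e_s\mapsto u_s$. A {\it deformation} of $X_0$ over $A$ is a log smooth
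$X\to B_A$ with an identification of its closed fiber with $X_0/B_0$. We
write $\Omega_X^\bullet$ for the de Rham complex of $X/B_A$. The same terms
apply to \'etale opens of $X_0$. Deformations are {\it unobstructed} if,
for each surjection $A'\to A$, every deformation over $A$ lifts to $A'$.
\end{definition}

We quote two standard results. Neither involves $K$-triviality.

\begin{proposition}[{\cite[3.9, 3.10, 3.12, 3.14, 4.5]{kato}}]\label{kato}
Let $J\subset\fm_A$ be an ideal with $\fm_AJ=0$, and let $U_0$ be \'etale
over $X_0$.
\begin{enumerate}
\item A deformation $U$ of $U_0$ over $A$ is flat over $A$. The sheaf
$\Omega^1_U$ is locally free, and the following sequence is exact:
$$0\to\cO_U\otimes_A\Omega^1_{B_A/\bC}\to\Omega^1_{U/\bC}\to
\Omega^1_U\to0.$$
\item If $U_0$ is affine, a deformation of $U_0$ over $A/J$ has a lift to
$A$, and any two lifts are isomorphic.
\item The automorphism sheaf of a lift is $J\otimes\Theta$. The
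automorphism $1+\theta$ given by a section $\theta$ acts on functions by
$f\mapsto f+\theta(df)$, and on the log structure by
$e\mapsto(1+\theta(\dlog e))\,e$.
\item If a deformation of $X_0$ over $A/J$ lifts to $A$, the isomorphism
classes of its lifts form a torsor under $J\otimes H^1(X_0,\Theta)$,
functorially in $(A,J)$.
\end{enumerate}
\end{proposition}

\begin{proposition}[{\cite[Cor.~7.2]{ikn}, \cite[Thm.~1.9]{ffr}}]
\label{hodge}
The Hodge--de Rham spectral sequence of $X_0/B_0$ degenerates at $E_1$.
Equivalently, for every $q$ the map
$\bH^*(X_0,\Omega^{\geq q})\to\bH^*(X_0,\Omega^\bullet)$ is injective.
\end{proposition}

The references prove this for every proper, log smooth, saturated log
scheme over a log point in characteristic zero (with a freeness condition
on the base in \cite{ikn}, which $B_0$ satisfies). The case of algebraic
spaces is checked in Section \ref{complements}.

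\begin{notation}
Let $T$ be a finite set. We put $R=\bC[[u_s,v_t]]_{s\in S,\,t\in T}$, with
maximal ideal $\fm$, and $R_n=R/\fm^{n+1}$. All $u_s$ and $v_t$ have
degree $1$.
\end{notation}

We will need to differentiate along the Euler vector field
$\sum u_s\partial_{u_s}+\sum v_t\partial_{v_t}$ of the base. To do so, we
enlarge the relative de Rham complex by one form.

\begin{definition}\label{tilde}
Let $U$ be a deformation over $R_n$ of an \'etale open of $X_0$. Adjoin a
closed $1$-form $\eps$ to the absolute de Rham complex, and set
$$\wOm_U^\bullet\coloneqq\Omega^\bullet_{U/\bC}[\eps]\,\big/\,
(\dlog e_s-\eps,\;dv_t-v_t\eps)_{s\in S,\,t\in T}.$$
For $n=0$ and $U=X_0$ we write $\wOm^\bullet$.
\end{definition}

The ideal is stable under $d$, because
$d(dv_t-v_t\eps)=-(dv_t-v_t\eps)\wedge\eps$. So $\wOm_U^\bullet$ is a
differential graded algebra, functorial in $U$. Since
$du_s=u_s\dlog e_s$, we have
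\begin{align}\label{euler}
df=kf\eps\quad\textrm{for }f\in R_n\textrm{ homogeneous of degree }k.
\end{align}
The Euler field is a log derivation of $R_n$, so it defines a linear map
$\Omega^1_{B_{R_n}/\bC}\to R_n\eps$. By definition, $\wOm_U^1$ is the
pushout of the sequence in Proposition \ref{kato}(1) along this map. Thus
it is an extension of $\Omega^1_U$ by the free module $\cO_U\eps$. Taking
exterior powers gives an exact sequence of complexes
\begin{align}\label{ses}
0\to\Omega_U^{\bullet-1}\xrightarrow{\;a\,\mapsto\,a\wedge\eps\;}
\wOm_U^\bullet\to\Omega_U^\bullet\to0.
\end{align}
Its reduction modulo $\fm$ is the same sequence for the closed fiber.

\begin{proposition}\label{nilpotent}
For $U=X_0$, the connecting homomorphism
$N\colon\bH^i(X_0,\Omega^\bullet)\to\bH^i(X_0,\Omega^\bullet)$ of
{\rm(\ref{ses})} is nilpotent.
\end{proposition}

\begin{proof}
Up to sign, $N$ comes from an endomorphism of $\Omega^\bullet$ in the
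derived category of sheaves. So it acts on the spectral sequence
$H^p(X_0,\cH^q(\Omega^\bullet))\Rightarrow\bH^{p+q}(X_0,\Omega^\bullet)$.
Finitely many charts cover $X_0$. Hence it suffices to show that $N$ is
nilpotent on the sheaves $\cH^q(\Omega^\bullet)$ over one chart.

The branches of (\ref{model}) are indexed by tuples $b=(b_s)$ with
$1\leq b_s\leq m_s$. The branch $b$ has ideal $I_b=(x_{s,b_s})_{s\in S}$,
and $\bigcap_bI_b=0$. Consider the derivations
$$\xi_b\coloneqq\sum_{s\in S}x_{s,b_s}\frac{\partial}{\partial x_{s,b_s}}$$
of the structure sheaf $\cO$ of the chart. Each $\xi_b$ preserves all the
ideals $I_{b'}$ and maps $\cO$ into $I_b$. Therefore the composite
$\prod_b\xi_b$ is zero.

The closed forms $dy_l$ and $\dlog x_{s,j}$, $j\neq b_s$, are a basis of
$\Omega^1$. Let derivations act on $\Omega^q$ through the coefficients in
this basis. The action is the same for every $b$, since the bases differ by
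constant matrices. Now let $\alpha$ be a closed local section of
$\Omega^q$. Write it in the basis attached to $b$, and let
$\widetilde\alpha$ be the same expression read in $\wOm^q$. There we have
$\dlog x_{s,b_s}=\eps-\sum_{j\neq b_s}\dlog x_{s,j}$, and so
$d\widetilde\alpha=\eps\wedge\xi_b\alpha$. Thus
$N[\alpha]=\pm[\xi_b\alpha]$ for {\it every} $b$. If there are $c$
branches, we use each of them once and get
$N^c[\alpha]=\pm[\prod_b\xi_b\,\alpha]=0$.
\end{proof}

\begin{example}
At a node $x_1x_2=0$, both $x_1\partial_{x_1}$ and $x_2\partial_{x_2}$
compute $N$, and their composite is zero. If $S=\emptyset$, then $X_0$ is
smooth, the sequence (\ref{ses}) for $X_0$ splits, and $N=0$.
\end{example}

\section{Unobstructedness via \v Cech cochains}\label{cech}

Fix $n\geq1$ and a deformation $X$ of $X_0$ over $R_{n-1}$. We will lift
$X$ to $R_n$. Put $J=\fm^n/\fm^{n+1}\subset R_n$.

Take a finite \'etale cover of $X_0$ by affines $V_\lambda$. The fiber
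products $V_{\lambda_0\dots\lambda_p}$ are affine as well. By Proposition
\ref{kato}(2), we may choose lifts $U_\lambda$ of $X|_{V_\lambda}$ to
$R_n$, and isomorphisms of lifts $g_{\lambda\mu}$ over $V_{\lambda\mu}$. We
regard $g_{\lambda\mu}$ as carrying functions and forms on $U_\mu$ to those
on $U_\lambda$. Define sections $\theta_{\lambda\mu\nu}$ of
$J\otimes\Theta$ by
$$g_{\lambda\mu}\,g_{\mu\nu}=(1+\theta_{\lambda\mu\nu})\,g_{\lambda\nu}.$$
Then $\theta$ is the usual obstruction $2$-cocycle. If it is the coboundary
of a cochain $\eta$, then the isomorphisms
$(1-\eta_{\lambda\mu})g_{\lambda\mu}$ glue the $U_\lambda$ to a lift
of $X$.

A section $\vartheta$ of $J\otimes\Theta$ gives a linear form
$\wOm^1_{U_\lambda}\to\Omega^1\to J\otimes\cO_{X_0}=J\cO_{U_\lambda}$,
which kills $\eps$. Let $\iota_\vartheta$ be contraction with this linear
form.

\begin{lemma}[Cartan's formula]\label{cartan}
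The automorphism $1+\vartheta$ acts on $\wOm^\bullet_{U_\lambda}$ as
$1+d\iota_\vartheta+\iota_\vartheta d$.
\end{lemma}

\begin{proof}
The ideal $J\wOm^\bullet_{U_\lambda}$ has square zero, and it is stable
under $d$ by (\ref{euler}). The derivation
$d\iota_\vartheta+\iota_\vartheta d$ takes values in it and commutes with
$d$. So both maps are endomorphisms of the differential graded algebra. By
Proposition \ref{kato}(3), they agree on its generators $f$, $\dlog e$
and $\eps$.
\end{proof}

Although the $U_\lambda$ are not yet glued, they already have a
\v Cech--de Rham complex.

\begin{definition}\label{twisted}
Set
$$\wC^{p,q}\coloneqq\prod_{\lambda_0,\dots,\lambda_p}
\Gamma\big(V_{\lambda_0\dots\lambda_p},\,\wOm^q_{U_{\lambda_0}}\big).$$
Abbreviate $\lambda_i$ to $i$. For $a\in\wC^{p,q}$, define
$\delta a\in\wC^{p+1,q}$ and $ha\in\wC^{p+2,q-1}$ by
\begin{align*}
(\delta a)_{0\dots p+1}&=g_{01}\,a_{1\dots p+1}
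+\textstyle\sum_{i=1}^{p+1}(-1)^ia_{0\dots\hat\imath\dots p+1},\\
(ha)_{0\dots p+2}&=\iota_{\theta_{012}}\,g_{02}\,a_{2\dots p+2}.
\end{align*}
We grade $\wC=\bigoplus\wC^{p,q}$ by $|a|=p+q$, and put
$$Da\coloneqq\delta a+(-1)^p(da-ha).$$
\end{definition}

\begin{lemma}\label{square}
We have $D^2=0$.
\end{lemma}

\begin{proof}
In $\delta^2a$, the terms cancel in the usual pairs, except for the two
which omit the indices $0$ and $1$. So
$(\delta^2a)_{0\dots p+2}=(g_{01}g_{12}-g_{02})\,a_{2\dots p+2}$. By Lemma
\ref{cartan}, this says that $\delta^2=dh+hd$.

The operator $h$ factors as
$\wC\to\wC/\fm\wC\to J\otimes\wC/\fm\wC=J\wC$. On $\wC/\fm\wC$, the
operator $\delta$ is the ordinary \v Cech differential, and the middle
arrow is cup product with the $2$-cocycle $\theta$. Hence
$\delta h=h\delta$ and $h^2=0$. Also $\delta d=d\delta$. Since $\delta$
changes the parity of $p$, while $d$ and $h$ preserve it, we get
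$D^2=\delta^2+(d-h)^2=\delta^2-dh-hd=0$.
\end{proof}

Define $C^{p,q}$ and $(C,D)$ by the same formulas, with $\Omega$ in place
of $\wOm$. The map $a\mapsto a\wedge\eps$ commutes with $\delta$, $d$
and $h$. So (\ref{ses}) gives an exact sequence of complexes
\begin{align}\label{ses2}
0\to C^{\bullet-1}\xrightarrow{\;\wedge\,\eps\;}\wC^\bullet\to
C^\bullet\to0.
\end{align}
The differential of $C$ is $R_n$-linear. The modules $C^{p,q}$ are flat
over the Artinian local ring $R_n$, hence free. The reduction $C/\fm C$ is
the ordinary \v Cech complex $\check C(\Omega^\bullet)$. Thus the spectral
sequence of the finite filtration $\fm^kC$ begins with
$$E_1^k(C)=H^*(\gr^kC)=
\fm^k/\fm^{k+1}\otimes\bH^*(X_0,\Omega^\bullet),\qquad0\leq k\leq n.$$

\begin{proposition}\label{free}
This spectral sequence degenerates at $E_1$.
\end{proposition}

\begin{proof}
Choose $R_n$-linear sections $\sigma\colon C^{p,q}\to\wC^{p,q}$. By
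(\ref{ses2}), there is a unique $\bC$-linear map $\nabla\colon C\to C$ of
degree $0$ with
$$(D\sigma-\sigma D)\,a=(-1)^{|a|}\,(\nabla a)\wedge\eps.$$
The operator $D\sigma-\sigma D$ anticommutes with $D$, so $\nabla$ commutes
with $D$. Let $f\in R_n$ be homogeneous of degree $k$. By (\ref{euler}),
$D(fb)=fDb+(-1)^{|b|}kf\,b\wedge\eps$ for $b\in\wC$. Taking $b=\sigma a$
gives
$$\nabla(fa)=f\,\nabla a+kfa.$$
So $\nabla$ preserves the filtration and acts on the spectral sequence. On
$E_1^0$ it acts in each degree as $\pm N$, by the definition of a
connecting homomorphism. Hence it acts on $E_1^k$ as $k\pm1\otimes N$.

By Proposition \ref{nilpotent}, the only eigenvalue of $\nabla$ on $E_1^k$
is $k$. The same then holds on the subquotient $E_j^k$, for all $j\geq1$.
The differential $E_j^k\to E_j^{k+j}$ commutes with $\nabla$, and
$k\neq k+j$. So it is zero.
\end{proof}

\begin{proposition}\label{lift}
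If $\Omega^r\simeq\cO_{X_0}$, then $X$ lifts to $R_n$.
\end{proposition}

\begin{proof}
The operator $h$ has image in $JC$ and vanishes on $JC$. Therefore
$$F\coloneqq C^{\bullet,r}\oplus JC^{\bullet,r-1}$$
is a subcomplex of $C$. For the induced filtration $F\cap\fm^kC$, we have
$$\gr^kF=\fm^k/\fm^{k+1}\otimes\check C(\Omega^{\geq r})
\ \textrm{ for }k<n,\qquad
\gr^nF=J\otimes\check C(\Omega^{\geq r-1}).$$
By Proposition \ref{hodge}, the map $E_1(F)\to E_1(C)$ is injective. By
Proposition \ref{free} and induction on the page, all differentials of the
spectral sequence of $F$ vanish from $E_1$ on. In particular, the map
$$H^r(F)\to H^r(\gr^0F)=H^0(X_0,\Omega^r)$$
is surjective.

Let $\omega$ generate $\Omega^r$. Lift it to a $D$-cocycle $a+b$, with
$a\in C^{0,r}$ reducing to $\omega$ and $b\in JC^{1,r-1}$. The component of
$D(a+b)=0$ in $C^{2,r-1}$ reads
$$\delta b=ha=\iota_\theta\,\omega.$$
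This is an equation of ordinary \v Cech cochains of $J\otimes\Omega^{r-1}$.
Contraction with $\omega$ is an isomorphism $\Theta\to\Omega^{r-1}$. So
$\theta$ is a coboundary.
\end{proof}

It remains to pass from the rings $R_n$ to all Artinian rings. This is the
usual versality argument.

\begin{theorem}\label{main}
Let $X_0$ be a proper, $d$-semistable, $S$-colored polync variety or
algebraic space with $\omega_{X_0}\simeq\cO_{X_0}$. For any log structure
of semistable type on $X_0$, the deformations of $X_0/B_0$ are
unobstructed.

More precisely, for $|T|=h^1(X_0,\Theta)$ there is a formal deformation
$\hX$ over $R=\bC[[u_s,v_t]]_{s\in S,\,t\in T}$ such that every deformation
over every $A$ is the pullback of $\hX$ along a local
$\bC[[u_s]]_{s\in S}$-algebra map $R\to A$.
\end{theorem}

\begin{proof}
By Lemma \ref{basic}, Proposition \ref{lift} applies for every $n$. Let
$(\kappa_t)_{t\in T}$ be a basis of $H^1(X_0,\Theta)$. First lift $X_0$ to
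$R_1$. By Proposition \ref{kato}(4), we can choose this lift so that,
modulo the $u_s$, it differs from the constant deformation by
$\sum v_t\otimes\kappa_t$. Then lift it successively to $R_2,R_3,\dots$ to
obtain $\hX$.

Let $Y$ be a deformation over $A\neq\bC$. Choose an ideal $J\neq0$ with
$\fm_AJ=0$. By induction on the length of $A$, the reduction of $Y$ modulo
$J$ is induced by a map $R\to A/J$. Lift this map to
$\varphi\colon R\to A$. Then $Y$ differs from $\varphi^*\hX$ by a class
$\sum j_t\otimes\kappa_t$ with $j_t\in J$. Define $\varphi'\colon R\to A$
by $\varphi'(v_t)=\varphi(v_t)+j_t$. We claim that $\varphi'^*\hX$ differs
from $\varphi^*\hX$ by the same class, so that $Y\simeq\varphi'^*\hX$.

To see this, pull $\hX$ back to the trivial square-zero extension
$A\oplus J$ in two ways, by $v_t\mapsto(\varphi(v_t),j_t)$ and by
$v_t\mapsto(\varphi(v_t),0)$. By functoriality, the difference of these two
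lifts is unchanged by base change along the sum map $A\oplus J\to A$, and
also along the reduction $A\oplus J\to\bC\oplus J$. The first gives the
difference of $\varphi'^*\hX$ and $\varphi^*\hX$. The second gives
$\sum j_t\otimes\kappa_t$, by our choice over $R_1$. This proves the claim.

Finally, any map $R\to A$ lifts along any surjection $A'\to A$. Hence so
does any deformation.
\end{proof}

By Proposition \ref{kato}(2), $\hX$ is given on affine charts by the
equations $x_{s,1}\cdots x_{s,m_s}=u_s$. So it is a formal semistable
smoothing of $X_0$.

\begin{example}
Take $|S|=1$, $T=\emptyset$ and $n=1$. This is the problem of smoothing a
normal crossing variety to first order. The complex $C$ is an extension of
$\check C(\Omega^\bullet)$ by itself, with a connecting map
$\beta\colon\bH^r\to\bH^{r+1}$. The proof of Proposition \ref{free} says
that $\beta\nabla=(\nabla+1)\beta$, with $\nabla=\pm N$ nilpotent. So
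$\beta=0$. The class $\beta(\omega)$ lies in $\bH^{r+1}(\Omega^{\geq r-1})$,
and its image in $H^2(\Omega^{r-1})$ is $-[\iota_\theta\omega]$.
\end{example}

\begin{remark}
For $S=\emptyset$, Theorem \ref{main} is the classical theorem of
Bogomolov, Tian and Todorov. Smoothings of $d$-semistable normal crossing
varieties were constructed by Friedman \cite{friedman} for K3 surfaces, and
by Kawamata--Namikawa \cite{kn} in higher dimension under two cohomological
vanishing hypotheses. Engel obtains Theorem \ref{main} from
Felten--Petracci \cite[Thm.~1.1]{fp}, which rests on the work of
Chan--Leung--Ma \cite{clm}, Felten--Filip--Ruddat \cite{ffr} and Felten
\cite{gerst}. See \cite{book} for a full account and \cite[Sec.~1.3]{fz}
for a recent summary.

That proof also uses Propositions \ref{kato} and \ref{hodge}. It resolves
the polyvector fields of the local lifts by the Thom--Whitney construction,
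and glues the resolutions to all orders into a curved Batalin--Vilkovisky
algebra. It then proves that an associated de Rham cohomology is free,
solves an extended Maurer--Cartan equation, and converts the solutions back
into deformations. Here Proposition \ref{free} is the freeness statement.
Definition \ref{twisted} and Proposition \ref{lift} replace the other
steps. The saving comes from treating a single square-zero extension at a
time. The failure of the cocycle condition is then a Lie derivative, and
its homotopy $h$ satisfies $h^2=0$, so no higher corrections occur.
\end{remark}

\begin{remark}
Several ideas above are borrowed. That de Rham cohomology extends over a
thickened base, whether or not the variety does, is Grothendieck's
crystalline principle \cite{crystals}. Its use in the logarithmic smoothing
problem is due to \cite{clm}. The differential $D$ has the shape of a
twisting cochain of Toledo--Tong \cite{tt}. The operator $\nabla$ is a
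Gauss--Manin connection, built as in Katz--Oda \cite{ko}. Nilpotence of its
residue, and the freeness which results for an actual semistable family, go
back to Katz \cite{katz} and Steenbrink \cite{steenbrink}.

Proposition \ref{lift} is a case of Kodaira's principle that obstructions
annihilate cohomology. For smooth varieties, see Clemens \cite{clemens},
Manetti \cite{manetti}, and the proof of Iacono--Manetti \cite{im} by
Cartan homotopies. Brantner--Taelman \cite{bt} and Zou \cite{zou} use
crystalline periods in a related way, for smooth varieties in positive
characteristic and in the language of derived geometry.
\end{remark}

\section{Algebraic spaces and toric bases}\label{complements}

When $X_0$ is a scheme, the proof of Theorem \ref{main} is complete. For
algebraic spaces, we check that the proof of Proposition \ref{hodge}, due
to Deligne--Illusie \cite{di} and Kato \cite[Thm.~4.12]{kato}, only uses
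the \'etale site.

\begin{proof}[Proof of Proposition \ref{hodge} for algebraic spaces]
Spread out $X_0/B_0$, with a finite set of charts, over a subring of $\bC$
which is smooth over $\bZ$. After localizing, all Hodge and de Rham
cohomology groups are free and commute with base change. Choose a closed
point with residue field $\mathbf k$ of characteristic $p>r$, and lift it
to $W_2(\mathbf k)$. Let $Y$ be the fiber over $\mathbf k$. It suffices to
show that the Hodge and de Rham cohomology of $Y$ have the same total
dimension.

By construction, $Y$ has a log smooth lift over $W_2(\mathbf k)$ with the
log structure $e_s\mapsto0$. The Witt vector Frobenius and
$e_s\mapsto pe_s$ define a Frobenius lift on this base. So the Frobenius
twist $Y'$ lifts too. Let $\Fr\colon Y\to Y'$ be the relative Frobenius.
The models (\ref{model}) are of Cartier type, so
\cite[Thm.~4.12(1)]{kato}, applied on charts, gives the canonical
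multiplicative isomorphism
$\gamma\colon\Omega^q_{Y'}\to\cH^q(\Fr_*\Omega_Y^\bullet)$.

By log smoothness, $\Fr$ has lifts $\Fr_\lambda$ on an affine \'etale
cover. As in \cite[Sec.~2]{di} and the proof of \cite[Thm.~4.12]{kato}, the
maps $p^{-1}\Fr_\lambda^*$ on $1$-forms and the log derivations
$p^{-1}(\Fr_\mu^*-\Fr_\lambda^*)$ form a \v Cech--de Rham cocycle. The
cocycle identities are checked on the overlaps, which are affine schemes.
We obtain a morphism $\Omega^1_{Y'}[-1]\to\Fr_*\Omega_Y^\bullet$ in the
\'etale derived category which induces $\gamma$ on $\cH^1$. As $r<p$, its
antisymmetrized products give a morphism
$\bigoplus_q\Omega^q_{Y'}[-q]\to\Fr_*\Omega_Y^\bullet$ which induces
$\gamma$ in every degree. This is a quasi-isomorphism, and taking
hypercohomology gives the equality of dimensions.
\end{proof}

The monoid $\bN^S$ plays no essential role. Small changes recover the
general result \cite[Thm.~1.1]{fp}.

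\begin{theorem}
Let $\mathbf k$ be a field of characteristic zero and $Q$ a sharp toric
monoid. Let $X_0$ be a proper, log smooth, saturated log scheme of relative
dimension $r$ over $\Spec(Q\to\mathbf k)$. If $\Omega^r\simeq\cO_{X_0}$,
then the deformations of $X_0$ over Artinian local
$\mathbf k[[Q]]$-algebras with residue field $\mathbf k$ are unobstructed.
\end{theorem}

\begin{proof}
Propositions \ref{kato} and \ref{hodge} hold in this generality, by
\cite{kato} and \cite[Thm.~1.9]{ffr}. Choose a homomorphism
$w\colon Q\to\bN$ with $w^{-1}(0)=\{0\}$. In $R=\mathbf k[[Q]][[v_t]]$,
give $q\in Q$ degree $w(q)$ and give $v_t$ degree $1$. Replace $\fm^k$
everywhere by the ideal of series with all terms of degree at least $k$. In
Definition \ref{tilde}, impose $\dlog q=w(q)\eps$ in place of
$\dlog e_s=\eps$. Then (\ref{euler}), (\ref{ses}) and the arguments of
Section \ref{cech} are unchanged. Only the local step of Proposition
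\ref{nilpotent} has to be redone.

By \cite[3.5]{kato}, $X_0$ is covered by affines $V$ which are strict
\'etale over $\Spec(\mathbf k[P]\otimes_{\mathbf k[Q]}\mathbf k)$, for fine
monoids $P\supset Q$. They are reduced, as the morphism is saturated
\cite[Thm.~II.4.2]{tsuji}. For a component $Z$ of $V$, let $G_Z\subset P$
be the face of those $e$ whose monomial $z^e$ is nonzero on $Z$. Let
$I_Z=(z^e:e\notin G_Z)\subset\cO_V$. This ideal vanishes on $Z$, so
$\bigcap_ZI_Z=0$.

The characteristic monoid at the generic point of $Z$ is $P/G_Z$. An
integral morphism is exact, so $Q^{\rm gp}$ injects into
$P^{\rm gp}/G_Z^{\rm gp}$. Hence $w$ extends to a homomorphism
$w_Z\colon P^{\rm gp}\to\bQ$ which kills $G_Z$. The derivation
$\xi_Z\colon z^e\mapsto w_Z(e)z^e$ preserves every $I_{Z'}$ and maps
$\cO_V$ into $I_Z$. So $\prod_Z\xi_Z=0$. Finally, lift $\dlog e\in\Omega^1$
to the closed form $\dlog e-w_Z(e)\eps\in\wOm^1$. As before, this gives
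$N[\alpha]=\pm[\xi_Z\alpha]$ for every $Z$. So $N$ is nilpotent.
\end{proof}

\end{document}
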